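\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\Lx}{\mathrm L}
\newcommand{\T}{\mathbf T}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\K}{\mathbf K}
\newcommand{\bt}{\mathbf t}
\newcommand{\bd}{\mathbf d}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\gl}{g\ell}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE\bf Baxter's Q-operators for the periodic\\[2mm]
$\gl(n)$ spin chain without twist}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

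\bigskip

\noindent{\bf Abstract.}
We consider the inhomogeneous periodic $\gl(n)$ XXX spin chain with Verma
modules in the quantum and auxiliary spaces and with no twist. For every $n$ we
find the exact domain of spins in which the auxiliary trace converges, and the
exact set of poles of its continuation in the spins. The continued transfer
matrix is a product of $n$ commuting $\gl(n)$-invariant Q-operators divided by
an explicit Vandermonde factor. Its antisymmetrization is free of these poles.
It gives $n$ independent invariant solutions of Baxter's equation for arbitrary
highest weights, finite-dimensional modules included.

{\small\tableofcontents}

\section{Introduction}

A solution of the Yang--Baxter equation gives commuting operators when one takes
a trace over the auxiliary space. Derkachov~\cite{Der} showed that for the
generic periodic $s\ell(2)$ chain the trace over a Verma module is an invariant
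two-parametric Baxter operator, and that it splits into two factors. The known
extension to arbitrary rank~\cite{DMN,DMB} needs a twist, which makes the traces
converge but reduces the symmetry to the Cartan subalgebra. Here we treat the
periodic chain itself, for all ranks and all spins.

Fix $n\ge2$ and $N\ge2$. For $x\in\C^n$ let $V(x)$ be the Verma module of
$\gl(n)$ with highest weight $(x_1,x_2+1,\dots,x_n+n-1)$. The Lax operator is the
matrix $\Lx_{ab}(u)=u\delta_{ab}-E_{ab}$, and the R-matrix is a solution of
\begin{equation}\label{RLL}
\R_{10}\,\Lx_1(u)\Lx_0(u)=\Lx_0(u)\Lx_1(u)\,\R_{10}.
\end{equation}
Its normalization is fixed in Proposition~\ref{pR}. The quantum space is
$\HH=V(y^1)\otimes\dots\otimes V(y^N)$. The parameter $y\in\C^{nN}$ contains both
the spins and the inhomogeneities. Let $\Lambda$ be the highest weight of $\HH$.

A vector has \emph{depth} $\gamma=\sum\gamma_k\alpha_k$ if its weight is the
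highest weight minus $\gamma$. Here $\alpha_1,\dots,\alpha_{n-1}$ are the simple
roots, and we put $\gamma_0=\gamma_n=0$, $|\gamma|=\sum\gamma_k$. Let $\HH_\gamma$
be the finite-dimensional span of the vectors of all depths $\gamma'\le\gamma$.
The general transfer matrix is the series
\begin{equation}\label{T}
\T(x)=\sum_\beta\T_\beta(x),\qquad
\T_\beta(x)=\tr_{V(x)[\beta]}\R_{10}\R_{20}\cdots\R_{N0},
\end{equation}
where $V(x)[\beta]$ is the subspace of depth $\beta$ in the auxiliary space.

Let $\bt_k(u)$ be the sum of the principal quantum minors of order $k$ of
$\LL(u)=\Lx_1(u)\cdots\Lx_N(u)$, with $\bt_0=1$. Put
\[
p_k(u)=\prod_{r=1}^N(u-y^r_k),\qquad
\varphi_k(u)=\prod_{r=1}^N\frac{\Gamma(y^r_k-u)}{\Gamma(y^r_{k+1}+1-u)} .
\]
Baxter's equation is
\begin{equation}\label{Bax}
\DD F(u)\equiv\sum_{k=0}^n(-1)^k
\frac{\bt_k(u+n)}{p_n(u+1)\cdots p_n(u+k)}\,F(u+k)=0 .
\end{equation}
We call $u$ \emph{admissible} if $u-y_k^r\notin\Z_{\ge0}$ for all $r$ and all $k<n$.
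A vector $x$ is admissible if all $x_i$ are. This condition only removes the
poles of the Gamma functions. Finally, put
\begin{gather*}
d_i(\gamma)=\Lambda_i-\Lambda_n+n-i+\gamma_{i-1}-\gamma_i,\\
\sigma_{ij}(\gamma)=\Lambda_i-\Lambda_j+j-i+\gamma_{i-1}+\gamma_j\qquad(i<j),\\
\Theta_\gamma=\{y:\ \re\sigma_{ij}(\gamma)<0\ \text{for all}\ i<j\},\qquad
\Omega_\gamma=\{y:\ \sigma_{ij}(\gamma)\notin\Z_{\ge0}\ \text{for all}\ i<j\}.
\end{gather*}
For $y\in\Omega_\gamma$ the space $\HH_\gamma$ splits into $\gl(n)$-isotypic
components with highest weights $\Lambda-\gamma'$, $\gamma'\le\gamma$ (see
Section~4). Let $\bd_i$ act on such a component as the number $d_i(\gamma')$.

Our main result is that the following statements hold on every $\HH_\gamma$.
\begin{itemize}
\item[(A)] \emph{Convergence.} Let $y\in\Theta_\gamma$, let the $V(y^r)$ be
irreducible and let $x$ be admissible. Then \eqref{T} converges absolutely and
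locally uniformly. For almost all $(x,y)$ with $y\notin\Theta_\gamma$ it does not
converge absolutely.
\item[(B)] \emph{Continuation.} The sum extends holomorphically to all
$y\in\Omega_\gamma$ and admissible $x$. It has a pole along every hyperplane
$\sigma_{ij}(\gamma)=0,1,2,\dots$
\item[(C)] \emph{Factorization.} For all $y\in\Omega_\gamma$,
\begin{equation}\label{main}
\T(x)=\frac{\Q_1(x_1)\,\Q_2(x_2)\cdots\Q_n(x_n)}{\prod_{i<j}(\bd_j-\bd_i)} .
\end{equation}
The operators $\Q_i(u)$ are $\gl(n)$-invariant, commute with each other and with
all $\bt_k(v)$, and solve \eqref{Bax}. They satisfy
$\Q_i(u)=(-u)^{\bd_i}(1+O(1/u))$ in a left half-plane.
\item[(D)] \emph{Arbitrary spins.} The operator
$\A(x)=\sum_{\pi\in S_n}\sgn\pi\;\T(\pi x)$ extends holomorphically to
\emph{all} $y\in\C^{nN}$ and admissible $x$. It is invariant, commutes with
$\A(x')$ and $\bt_k(v)$, and solves \eqref{Bax} in each $x_i$. It provides $n$
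independent solutions of \eqref{Bax} on every tensor product of highest weight
modules.
\end{itemize}

For $n=2$ take $y^r=(-\delta_r-\ell_r,\,-\delta_r+\ell_r-1)$. The operator
of~\cite{Der} is then $\Q(u_1|u_2)=\T(u_1-1,u_2-1)/\varphi_1(u_1-1)$, and
\eqref{Bax} gives the two Baxter equations of that paper. The condition in (A)
reads $2\re\sum\ell_r>1$ at every depth. For $n\ge3$ the sets $\Theta_\gamma$ have
empty intersection, so for almost all parameters the trace fails to converge
absolutely on some weight space. Thus the continuation (B) cannot be avoided.
If no difference $\Lambda_i-\Lambda_j$ $(i\ne j)$ is an integer, it defines $\T$ and
all $\Q_i$ on the whole of $\HH$.

The idea of the proof is the following. By invariance, the R-matrix is
determined by one matrix element in the quantum space. This element is a product
of Gamma functions in the Gelfand--Tsetlin basis of the auxiliary space. At the
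points of degeneracy of $\R_{10}$ the trace becomes a finite combination of
nested sums, whose exponents we estimate sharply. These sums have power
expansions at infinity, and this identifies them among the solutions of
Baxter's equation.

The use of points of degeneracy to factorize the transfer matrix comes
from~\cite{Der}. The $s\ell(2)$ theory, including the Wronskian relation and
finite-dimensional spins, was developed in~\cite{DM2,CDKK}; see also~\cite{Pr}.
Derkachov and Manashov derived an invariant factorization for the homogeneous
$s\ell(3)$ chain by rearranging the traces~\cite{DM3}; (A) and (B) explain in what
sense such traces exist. The closest works are their papers~\cite{DMN,DMB}. There
the factorization, the determinant formula and Baxter's equation are proved for
all $n$ in the presence of a twist. It is also noted there that for $n\ge3$ all
but one of the $n$ Baxter operators become singular when the twist is removed,
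while certain minors stay finite. The oscillator
constructions~\cite{BLMS,FLMS,FKT,Ts} and the construction of~\cite{FH} use a
twist as well. For finite-dimensional quantum spaces its removal is studied
in~\cite{BLMS,KLV}, and the kernel of Baxter's difference operator is described
in~\cite{MTV2}. In particular, \cite{BLMS} shows that the spin-$\frac12$ transfer
matrix with complex auxiliary spin is finite at zero twist, which is a precursor
of~(D). We know of no earlier proof of (A)--(D) for general~$n$.

Section~2 contains the formula for the R-matrix and the estimate of its matrix
elements. Section~3 reduces the trace to nested sums and proves convergence. The
Q-operators and \eqref{main} are obtained in Section~4. Section~5 shows that the
domains in (A) and (B) are exact, and Section~6 proves (D). Section~7 is a
summary.

\section{The general $\gl(n)$-invariant R-matrix}

The generators satisfy $[E_{ab},E_{cd}]=\delta_{bc}E_{ad}-\delta_{ad}E_{cb}$. Put
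$e_k=E_{k,k+1}$ and $f_k=E_{k+1,k}$. We identify all $V(x)$ with
$U(\mathfrak n_-)$, so that the generators are polynomial in $x$. The module
$V(x)$ is irreducible exactly when $x_i-x_j\notin\Z_{>0}$ for all $i<j$. We refer
to~\cite{Hum} for Verma modules and to~\cite{Mol} for Yangians.

For increasing sequences $I,J$ of length $k$ the quantum minor is
\[
\Lx_{IJ}(u)=\sum_{\pi\in S_k}\sgn\pi\;
\Lx_{i_{\pi1}j_1}(u)\,\Lx_{i_{\pi2}j_2}(u+1)\cdots\Lx_{i_{\pi k}j_k}(u+k-1).
\]
One has $(\Lx_1\Lx_0)_{IJ}=\sum_{I'}(\Lx_1)_{II'}(\Lx_0)_{I'J}$. Let $\Delta_k(u)$ be the
minor with $I=J=\{1,\dots,k\}$. The coefficients of all the $\Delta_k(u)$ commute.

If no two $x_i$ differ by an integer, $V(x)$ has a Gelfand--Tsetlin basis
$|l\rangle$, see~\cite{FFFR,Mol}. It is labelled by the patterns
\[
l_{ks}=x_s-m_{ks}\quad(1\le s\le k\le n),\qquad m_{ks}\in\Z,\qquad
m_{ss}\ge m_{s+1,s}\ge\dots\ge m_{ns}=0 .
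\]
The depth of $|l\rangle$ is given by $\beta_k=\sum_sm_{ks}$, and $\Delta_k(u)$ acts on it
as $\prod_s(u-l_{ks})$. Let $S_{ks}$ increase $l_{ks}$ by one. Then
\begin{equation}\label{GT}
\begin{gathered}
e_k=\sum_{s\le k}S_{ks}\,g^+_{ks},\qquad f_k=\sum_{s\le k}S_{ks}^{-1}g^-_{ks},\\
g^\pm_{ks}=\mp\frac{\prod_{t\le k\pm1}(l_{ks}-l_{k\pm1,t})}
{\prod_{t\le k,\,t\ne s}(l_{ks}-l_{kt})}.
\end{gathered}
\end{equation}
A step that would leave the set of patterns has coefficient zero.

In the next proposition $y\in\C^n$ refers to a single site, $v$ is the highest
vector of $V(y)$, and $v^*$ is the dual covector. We regard
$\langle\xi|\R|w\rangle$, for $\xi\in V(y)^*$ and $w\in V(y)$, as an operator in the
auxiliary space. All duals are restricted duals.

\begin{prop}\label{pR}
Let $V(y)$ be irreducible and let $V_0$ be a subquotient of $V(x)$ with $x$
admissible. There is a unique invariant operator $\R$ on $V(y)\otimes V_0$ with
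\begin{equation}\label{G}
\langle v^*|\R|v\rangle=G\equiv\prod_{k=1}^{n-1}\prod_{s=1}^k
\frac{\Gamma(y_k-l_{ks})}{\Gamma(y_{k+1}+1-l_{ks})}.
\end{equation}
It solves \eqref{RLL}, is compatible with passing to submodules and quotients
of $V_0$, and for $V_0=V(x)$ is holomorphic in $(x,y)$.

If $w$ has depth $\gamma$, then $\langle\xi|\R|w\rangle$ is a linear combination of
multiple commutators of $G$ with the $e_k,f_k$, in which each $f_k$ occurs at most
$\gamma_k$ times. The coefficients do not depend on $V_0$. They are rational in $y$
and regular where $V(y)$ is irreducible.
\end{prop}

We first explain \eqref{G} for non-generic $x$. By continuity, the roots of the
joint eigenvalues of the $\Delta_k(u)$ always lie in $\bigcup_s(x_s-\Z_{\ge0})$.
Since $G$ is symmetric in each row of the pattern, it is a holomorphic function
of the coefficients of the $\Delta_k(u)$ near their joint spectrum. Hence $G$ is
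defined on each weight space, is holomorphic in $(x,y)$, and preserves
submodules.

An operator $\R$ is invariant exactly when the map
$\xi\otimes w\mapsto\langle\xi|\R|w\rangle$ intertwines the action on
$V(y)^*\otimes V(y)$ with the commutator action. Since $V(y)$ is irreducible,
$V(y)^*$ is a lowest weight Verma module. By the tensor identity,
$V(y)^*\otimes V(y)$ is therefore induced from the trivial module
$\C\,v^*\otimes v$ of the Cartan subalgebra. As $G$ has weight zero, $\R$ exists and
is unique. The statement about commutators follows by induction on the depths
from
\[
\xi\otimes f_kw=f_k(\xi\otimes w)-f_k\xi\otimes w,\qquad
e_k\xi\otimes v=e_k(\xi\otimes v).
\]
It implies the holomorphy and the compatibility with subquotients.

It remains to check \eqref{RLL} for $V_0=V(x)$ and generic $(x,y)$. The matrices
$\Lx_1\Lx_0$ and $\Lx_0\Lx_1$ define two Yangian modules with the same highest weight.
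Replace $x$ by $x+(t,\dots,t)$. As $t\to\infty$, their constant terms divided by $t$
tend to $E^{(1)}$, and their linear terms give $E^{(1)}+E^{(0)}$. So for generic
parameters the highest vector and covector are cyclic. Both modules are then
irreducible, and \eqref{RLL} has a nonzero solution $\R'$, unique up to a factor
and necessarily invariant. The same argument gives uniqueness when $V_0$ is
finite-dimensional and irreducible and $t$ is generic.

Put $G'=\langle v^*|\R'|v\rangle$, $I=\{1,\dots,k\}$ and $J=\{1,\dots,k-1,k+1\}$. For
weight reasons, $\Lx_{II'}v=0$ and $v^*\Lx_{I'I}=0$ unless $I'=I$, and $v^*\Lx_{I'J}=0$
unless $I'\in\{I,J\}$. The eigenvalues of $\Lx_{II}(u)$ and $\Lx_{JJ}(u)$ on $v$ are
\[
a(u)(u-y_k)\quad\text{and}\quad a(u)(u-y_{k+1}-1),\qquad
a(u)=\prod_{s<k}(u-y_s).
\]
Take the minors of \eqref{RLL} between $v^*$ and $v$. The minor $II$ shows that $G'$
commutes with $\Delta_k(u)$. Thus $G'$ is diagonal in the basis $|l\rangle$. The minor
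$IJ$ gives, for some operator $X(u)$ polynomial in $u$,
\[
a(u)(u-y_k)\,G'\,\Lx_{IJ}(u)=a(u)(u-y_{k+1}-1)\,\Lx_{IJ}(u)\,G'+\Delta_k(u)X(u).
\]
Take the entry from a pattern $l$ to a pattern $l'=S_{ks}l$ and set $u=l'_{ks}$. The
last term drops out. The entry of $\Lx_{IJ}(u)=[\Delta_k(u),e_k]$ is nonzero by
\eqref{GT}. Hence
\[
(l'_{ks}-y_k)\,G'(l')=(l'_{ks}-y_{k+1}-1)\,G'(l).
\]
The function \eqref{G} obeys the same recursion. So $G'$ is proportional to $G$,
and $\R'$ to $\R$. This proves Proposition~\ref{pR}.

We return to the chain. The degree of a rational function in a group of
variables means the total degree of the numerator minus that of the
denominator.

\begin{prop}\label{pdeg}
Let $\xi\in\HH^*$ and $w\in\HH$ have the same depth $\gamma'\le\gamma$. For generic
$(x,y)$ the diagonal entry of $\langle\xi|\R_{10}\cdots\R_{N0}|w\rangle$ at the pattern
$l$ equals
\[
\varrho(l)\prod_{k<n}\prod_{s\le k}\varphi_k(l_{ks}),
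\]
where $\varrho$ is rational. For every $i<j$ the degree of $\varrho$ in the variables
$l_{ii},l_{i+1,i},\dots,l_{j-1,i}$ is at most $\gamma_{i-1}+\gamma_j$.
\end{prop}

Let $G_r$ be the operator \eqref{G} of the site $r$. Our operator is a combination
of products of $N$ multiple commutators, one for each $G_r$, and each product
contains $f_k$ at most $\gamma_k$ times. A shift multiplies $G_r$ by a rational
function. So each commutator is a finite sum of terms $S\varrho(l)G_r$, where $S$ is
a monomial in the shifts and $\varrho$ is rational. This gives the first statement.

Call $l_{ii},\dots,l_{j-1,i}$ large and the other variables small. Put $\eta_k=1$ for
$i\le k<j$ and $\eta_k=0$ otherwise. We extend the degree in the large variables to
operators by
\[
\deg G_r=0,\qquad
\deg S_{ks}=\begin{cases}-1,&l_{ks}\ \text{large},\\
\eta_k-\eta_{k+1},&l_{ks}\ \text{small}.\end{cases}
\]
This degree is subadditive under products. On terms without shifts it is the
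ordinary degree.

If $l_{ks}$ is small, then $\deg g^\pm_{ks}=\eta_{k\pm1}-\eta_k$. The corresponding term
of $e_k$ has degree $0$, and that of $f_k$ has degree $\eta_{k-1}+\eta_{k+1}-2\eta_k$. The
latter number is $1$ for $k=i-1$ and $k=j$, and is at most $0$ otherwise.

If $l_{ks}$ is large, then $\deg g^+_{ks}=2$ and $\deg g^-_{ks}=0$. The corresponding
terms $S_0g$ of $e_k$ and $f_k$ have degree $1$. However, a commutator with such a term
does not raise the degree. Indeed,
\[
[S_0g,\,S\varrho G_r]=S_0S\left(g(Sl)\varrho(l)-
g(l)\varrho(S_0l)\frac{G_r(S_0l)}{G_r(l)}\right)G_r .
\]
The leading homogeneous part of $g$ contains no small variables, so it is not
changed by $S$. The shift $S_0$ acts on a large variable. It preserves the leading
part of $\varrho$, and $G_r(S_0l)/G_r(l)$ has leading part $1$. So the leading parts in
the bracket cancel.

Thus only commutators with $f_{i-1}$ and $f_j$ can raise the degree, each by at most
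one. Proposition~\ref{pdeg} follows.

\section{Functional relations and convergence of the trace}

Let $\R^\circ$ and $G^\circ$ be $\R$ and $G$ divided by their eigenvalue on the highest
vector. Thus
\begin{equation}\label{G0}
G_r^\circ=\prod_{k<n}\prod_{s\le k}
\frac{(y^r_k-x_s)_{m_{ks}}}{(y^r_{k+1}+1-x_s)_{m_{ks}}},
\qquad (a)_m=\frac{\Gamma(a+m)}{\Gamma(a)} .
\end{equation}
We record the terms of \eqref{T} in a formal series in
$\tau_1,\dots,\tau_{n-1}$:
\[
\T(x;\tau)=\sum_\beta\tau^\beta\,\T_\beta(x)=\T^\circ(x;\tau)\prod_{i=1}^n\Phi_i(x_i),
\qquad \Phi_i=\varphi_i\cdots\varphi_{n-1},\quad\Phi_n=1 .
\]
The coefficients $\T^\circ_\beta$ are traces of products of the $\R^\circ_{r0}$, and are
rational in $(x,y)$.

Call $y$ \emph{separated} if no two of its $nN$ coordinates differ by an integer.
For such $y$ the poles of $\T^\circ_\beta$ lie on the hyperplanes
\begin{equation}\label{hyp}
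x_s-y_k^r\in\Z_{>0},\qquad k>s .
\end{equation}
Indeed, \eqref{GT} and \eqref{G0} allow only these and the hyperplanes
$x_s-x_t\in\Z$, and the latter are excluded by Proposition~\ref{pR}.

Put $\tau_k=z_k/z_{k+1}$ and $\bt_k(u;z)=\sum_{|I|=k}z_{i_1}\cdots z_{i_k}\LL_{II}(u)$.
The following relations are versions of those in~\cite{Der,DMN,DMB}. We prove
them in the form that we need.

\begin{prop}\label{pformal}
The coefficients of all $\T^\circ(x;\tau)$ being regarded as rational functions, the
following identities of formal series hold. The series $\T^\circ(x;\tau)$ commutes with
$\T^\circ(x';\tau)$ and with $\bt_k(u;z)$. For each $i$,
\begin{gather}
\sum_{k=0}^n(-z_i)^{-k}\frac{\bt_k(x_i+n;z)}{p_n(x_i+1)\cdots p_n(x_i+k)}\,
\T(x_1,\dots,x_i+k,\dots,x_n;\tau)=0,\label{fBax}\\
\T^\circ(x;\tau)\,\T^\circ(x';\tau)=\T^\circ(\tilde x;\tau)\,\T^\circ(\tilde x';\tau),\label{exch}
\end{gather}
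where $\tilde x,\tilde x'$ are obtained from $x,x'$ by exchanging $x_i$ and $x_i'$.
\end{prop}

We use two known results on finite-dimensional auxiliary spaces. Let $\nu$ be a
Young diagram. Attach the matrix $\mathrm{diag}(z)\,\LL(c+a-b)$ to the box in row $a$
and column $b$, fuse these matrices, and let $\bt_\nu(c)$ be the trace.

The first result is the fusion procedure~\cite{KRS,Mol}. The $\bt_\nu(c)$ commute,
$\bt_{(1^k)}(c)=\bt_k(c;z)$, and $\bt_\nu=0$ if $\nu$ has more than $n$ rows. Otherwise the
fused Lax operator of one site solves \eqref{RLL}, with $V_0$ the
finite-dimensional quotient of $V(x)$ for
\[
x_{n+1-a}=c-\nu_a-n+a .
\]
The second is the Cherednik--Bazhanov--Reshetikhin formula~\cite{Ch,BR,KV}, which
is an identity in the Yangian~\cite{LM}:
\begin{equation}\label{CBR}
\bt_\nu(c)=\det\big(h_{\nu_a-a+b}(c+b-1)\big)_{a,b}.
\end{equation}
Here $h_m=\bt_{(m)}$, $h_0=1$, $h_m=0$ for $m<0$, and the size of the determinant is
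at least the number of rows of $\nu$.

By uniqueness, for generic $c$ and $y$ the fused Lax operator is a multiple of
$\R^\circ$. The module $V_0$ agrees with $V(x)$ at all depths with
$|\beta|<g=\min_i(x_i-x_{i+1})$. Therefore
\begin{equation}\label{trunc}
\bt_\nu(c)=\mathcal N(x)\big(\T^\circ(x;\tau)+\text{terms of degree}\ge g\ \text{in}\ \tau\big),
\end{equation}
where $\mathcal N(x)$ is the eigenvalue of the fused monodromy matrix on the product
of the highest vectors. A column with number $b$ and height $a$ contributes to it
through the principal minor with the last $a$ indices. Its contribution is
$\prod_{j>n-a}z_j\,p_j(c+1-b-n+a)$. Removing a box from row $n+1-i$ increases $x_i$ by
one, and so multiplies $\mathcal N$ by
\begin{equation}\label{ratio}
\frac{\prod_{j>i}p_j(x_i)}{z_i\prod_{j\ge i}p_j(x_i+1)}
=\frac{1}{z_i\,p_n(x_i+1)}\,\frac{\Phi_i(x_i+1)}{\Phi_i(x_i)} .
\end{equation}
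In particular, for fixed $c$ the factor $\mathcal N$ is a product of functions of the
separate $x_i$.

Expanding \eqref{CBR} for $\nu=(1^m)$ along the last column gives
\[
\sum_{k=0}^n(-1)^k\,\bt_k(c-m+1;z)\,h_{m-k}(c)=0,\qquad m\ge1 .
\]
Let $g$ and $\nu_n$ be large, and apply this to the entries of row $a=n+1-i$ in
\eqref{CBR}. The argument of $\bt_k$ is $x_i+n$ for all entries of the row. Together
with \eqref{trunc} and \eqref{ratio} this gives \eqref{fBax} up to an order in $\tau$
that grows with $g$. Commutativity follows from \eqref{trunc} up to such an order
as well.

Write $[x]$ for the $n\times n$ determinant \eqref{CBR}. Each of its rows depends on
one coordinate of $x$, so it obeys the Pl\"ucker relation
\[
[x][x']=\sum_{j=1}^n\,[\,x\ \text{with}\ x_i\to x_j'\,]\;[\,x'\ \text{with}\ x_j'\to x_i\,].
\]
Choose $x,x'$ with the same $c$, so that both numbers $x_s,x'_s$ exceed both numbers
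$x_{s+1},x'_{s+1}$ by at least $g$, for every $s$. In a term with $j\ne i$ one bracket
contains neither $x_k$ nor $x'_k$, where $k=\min(i,j)$. After reordering, this term is
zero or, up to sign, a product of two transfer matrices whose highest weights
have a sum lower than on the left side by at least $g\alpha_k$. So it has relative
order $\tau_k^g$. The term $j=i$ has the same normalizing factor as the left side.
This gives \eqref{exch} up to order $g$.

Each fixed coefficient of the three identities is, after cancelling the Gamma
functions, an identity of rational functions. We have checked it for all
sufficiently large gaps and generic $c,y$. These points are Zariski dense, and
Proposition~\ref{pformal} is proved.

We now use the points of degeneracy of $\R^\circ_{10}$. Let $y$ be separated. At $x=y^1$
the operator $G_1^\circ$ is the projector on the highest vector, so $\R^\circ_{10}$ is the
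permutation by Proposition~\ref{pR}. Hence
\[
\K(\tau)\equiv\T^\circ(y^1;\tau)=\R^\circ_{21}\cdots\R^\circ_{N1}\;
\tau^{\text{depth at site }1}.
\]
Since $\R^\circ_{1r}\R^\circ_{r1}=1$, the restriction of $\K(\tau)$ to $\HH_\gamma$ has an inverse
that is a Laurent polynomial in $\tau$. Applying \eqref{exch} $n-1$ times we obtain
\begin{equation}\label{fact}
\begin{gathered}
\T(x;\tau)=\K(\tau)^{1-n}\,\F_1(x_1;\tau)\cdots\F_n(x_n;\tau),\\
\F_i(u;\tau)=\Phi_i(u)\,\T^\circ(y^1_1,\dots,y^1_{i-1},u,y^1_{i+1},\dots,y^1_n;\tau).
\end{gathered}
\end{equation}

\begin{prop}\label{pnest}
Every matrix element of $\F_i(u;\tau)$ on $\HH_\gamma$ is a finite sum of series
\begin{equation}\label{nest}
c(y)\,u^p\,\tau^{\beta^0}\sum_{m_i\ge\dots\ge m_{n-1}\ge0}\ \prod_{k=i}^{n-1}
\tau_k^{m_k}\psi_k(u-m_k),\qquad \psi_k=\varphi_k\varrho_k .
\end{equation}
Here $p\in\Z_{\ge0}$, and $c(y)$ is rational and regular for separated $y$. Each
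$\varrho_k(u)$ is a power of $u$ divided by a product of factors
$u-y^r_s+\text{integer}$. The degrees $a_k$ of the $\varrho_k$ satisfy
\begin{equation}\label{bound}
a_i+\dots+a_{j-1}\le\gamma_{i-1}+\gamma_j\qquad(i<j\le n).
\end{equation}
For $i=n$ the sum in \eqref{nest} is understood as $1$.
\end{prop}

By Proposition~\ref{pR} and \eqref{GT}, a diagonal entry of
$\langle\xi|\R^\circ_{10}\cdots\R^\circ_{N0}|w\rangle$ is a sum over closed paths of bounded
length in the set of patterns. A path contributes a product of coefficients
$g^\pm_{ks}$ and of one value of each $G^\circ_r$. For separated $y$ and generic $u=x_i$,
all these factors are regular at $x_s=y^1_s$, $s\ne i$. At this point $G^\circ_1$
vanishes unless $m_{ss}=0$ for all $s\ne i$. Therefore only patterns with bounded
$m_{ks}$, $s\ne i$, contribute.

Fix these bounded entries and write $l_k=l_{ki}=u-m_k$. The diagonal entry
multiplied by $\Phi_i(u)$ has the form
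\[
P(l_i,\dots,l_{n-1},u)\prod_{k=i}^{n-1}\frac{\varphi_k(l_k)}{q_k(l_k)},
\]
where $P$ is a polynomial and the $q_k$ are products of linear factors of the stated
type. The denominators separate because those in \eqref{GT} involve only one row
of the pattern, and never row $n$. The bound of Proposition~\ref{pdeg} holds for
each monomial of $P$ at generic $x$, and so also after the specialization.
Expanding $P$ in monomials gives \eqref{nest} and \eqref{bound}.

We shall use the following consequence of the maximum principle several times.
\begin{itemize}
\item[$(*)$] Let $f_m$ be holomorphic functions in a domain. Suppose that the
sequence $f_m$, or the series $\sum|f_m|$, converges locally uniformly outside a
locally finite union of hypersurfaces. Then it does so in the whole domain. The
same holds for locally uniform bounds.
\end{itemize}
To see this, take a small disc through a given point whose boundary avoids the
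hypersurfaces, and apply the maximum principle to this disc and its small
translates.

\begin{prop}\label{pconv}
The first statement of {\rm(A)} holds.
\end{prop}

By Stirling's formula,
$|\psi_k(u-m)|\le C(1+m)^{\re(\Lambda_k-\Lambda_{k+1})+a_k}$, locally uniformly away from
the poles. Sum the absolute values in \eqref{nest} first over $m_i$, then over
$m_{i+1}$, and so on. The sum over $m_{j-1}$ converges if
\begin{equation}\label{expo}
\Lambda_i-\Lambda_j+j-i+a_i+\dots+a_{j-1}
\end{equation}
has negative real part, and it is then bounded by a constant times the
corresponding power of $1+m_j$. By \eqref{bound}, the number \eqref{expo} lies in
$\sigma_{ij}(\gamma)-\Z_{\ge0}$. So for separated $y\in\Theta_\gamma$ and $u-y^r_s\notin\Z$
the coefficients of all $\F_i(u;\tau)$ are absolutely summable. By \eqref{fact} the same
is true for $\T(x;\tau)$. The functions $\T_\beta$ are holomorphic on the whole set
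described in (A), so $(*)$ removes the additional restrictions.

For such $y$ we may now put all $z_k=1$. The operators $\K=\K(1)$ and
$\F_i(u)=\F_i(u;1)$ commute with each other and with the $\bt_k(v)$, and $\DD\F_i=0$.

\section{Construction of the $\Q$-operators for the periodic chain}

All operators in this section act on $\HH_\gamma$. Let $\BB$ be the unital algebra
generated by the coefficients of the $\bt_k(u)$. It is commutative and its elements
are $\gl(n)$-invariant~\cite{MTV1}. Invariance on $\HH_\gamma$ means commutation with
each $E_{ab}$ between any two weight spaces contained in $\HH_\gamma$.

We write $F\in\mathcal A_s$ if $F$ is holomorphic in a left half-plane and has there
an asymptotic expansion $(-u)^s(c_0+c_1u^{-1}+\dots)$. When $F$ depends on $y$, we
require holomorphy in $y$ and locally uniform estimates. Since
$\bt_n=p_1\cdots p_n$, the coefficient of $F(u+n)$ in \eqref{Bax} becomes
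$\pm\prod_{k<n}p_k(u+n)$ after multiplication by $p_n(u+1)\cdots p_n(u+n-1)$, and the
other coefficients become polynomials. So a solution given in a left half-plane
extends to all admissible $u$.

We need the behaviour of $\DD$ at infinity. With $E$ the matrix of the total
generators, put
\[
M(u)=\frac{\LL(u+n)}{p_n(u+1)}=1-\frac{E-\Lambda_n}{u}+O(u^{-2}).
\]
As in~\cite{Tal,MTV1}, the definition of the quantum minors gives
\begin{equation}\label{cdet}
\DD=\sum_{\pi\in S_n}\sgn\pi\;(1-Me^{\partial_u})_{\pi1,1}\cdots(1-Me^{\partial_u})_{\pi n,n}.
\end{equation}
The matrix $1-Me^{\partial_u}$ sends $(-u)^s$ to $(-u)^{s-1}(s+\Lambda_n-E+O(1/u))$.
Therefore
\begin{equation}\label{ind}
\DD(-u)^s=(-u)^{s-n}\big(\chi(s)+\chi_1(s)u^{-1}+\dots\big),\qquad
\chi(s)=\Delta_n(s+\Lambda_n-n+1),
\end{equation}
where $\Delta_n$ is built from the total generators. All coefficients lie in $\BB$. On a
Verma module with highest weight $\Lambda-\gamma'$ the operator $\chi(s)$ acts as
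$\prod_i(s-d_i(\gamma'))$.

The module $\HH$ has a filtration with one step for each $\gamma'$, whose quotient is a
direct sum of such Verma modules. Every quotient is nonzero because $N\ge2$. For
$\gamma'\le\gamma$ and $i<j$ we have
$d_i(\gamma')-d_j(\gamma')\in\sigma_{ij}(\gamma)-\Z_{\ge0}$. So for $y\in\Omega_\gamma$ the
numbers $d_i(\gamma')$ in any one class modulo $\Z$ strictly increase with $i$. It
follows that the polynomials $\prod_i(s-d_i(\gamma'))$, $\gamma'\le\gamma$, are distinct.
Hence $\chi(s)$ is diagonalizable. Its spectral projectors $\Pi_{\gamma'}\ne0$ lie in $\BB$
and are holomorphic on $\Omega_\gamma$. By definition,
$\bd_i=\sum d_i(\gamma')\Pi_{\gamma'}$.

Now put $\nabla=e^{\partial_u}-1$. Then $1-Me^{\partial_u}=-M\nabla+O(1/u)$, and taking the
difference of a rational function lowers its order at infinity by one. So
\eqref{cdet} gives $\DD=\sum_kc_k(u)\nabla^k$, with $c_k=O(u^{k-n})$ and a scalar
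$c_n=(-1)^n+O(1/u)$. For the vector $Y=(F,u\nabla F,\dots,u^{n-1}\nabla^{n-1}F)$ Baxter's
equation becomes $Y(u+1)=B(u)Y(u)$, where $B(u)=1+O(1/u)$ has entries in $\BB$. In a
left half-plane $|u-m|\ge(|u|+m)/\sqrt2$, and therefore
\begin{equation}\label{growth}
\|B(u-1)B(u-2)\cdots B(u-m)\|\le(1+m/|u|)^\kappa .
\end{equation}
The constant $\kappa$ and the half-plane can be chosen uniformly for $y$ in any
bounded set.

We call $y$ \emph{non-resonant} if $\Lambda_i-\Lambda_j\notin\Z$ for all $i\ne j$. The next
proposition is an operator version of the classical construction of Birkhoff and
N\"orlund~\cite{Bir,Nor}.

\begin{prop}\label{pQ}
For non-resonant $y$, equation \eqref{Bax} has a unique solution with an expansion
\[
\Q_i(u)\simeq(-u)^{\bd_i}\big(1+q_1u^{-1}+q_2u^{-2}+\dots\big)
\]
in a left half-plane. It lies in $\BB$ and is holomorphic in $y$. Every operator
solution $F\in\mathcal A_s$ with $s\in\Lambda_i-\Lambda_n+\Z$ has the form $\Q_i(u)C$, where
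$C$ does not depend on $u$.
\end{prop}

We work on the image of $\Pi_{\gamma'}$ and write $d_i=d_i(\gamma')$. By \eqref{ind} the
coefficients $q_k\in\BB$ are found recursively. One divides only by the numbers
\begin{equation}\label{den}
\prod_{j}(d_i-d_j-k),\qquad k\ge1,
\end{equation}
which are nonzero. Let $Y^\rho$ be the vector built from the first $\rho$ terms of the
series. It solves the first order system up to an error $O(|u|^{\re d_i-\rho-1})$. For
$\rho>\re d_i+\kappa$, the bound \eqref{growth} shows that
\[
Y(u)=\lim_{m\to\infty}B(u-1)\cdots B(u-m)\,Y^\rho(u-m)
\]
exists, as a telescoping series, and differs from $Y^\rho(u)$ by
$O(|u|^{\re d_i-\rho})$. It is an exact solution with entries in $\BB$. By \eqref{growth}
again, a solution with $Y=o(|u|^{-\kappa})$ is zero. So $Y$ does not depend on $\rho$, and
its first component is $\Q_i$.

Let $F$ be as in the proposition. Choose $C$ so that $\Pi_{\gamma'}(F-\Q_iC)$ has no term
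$(-u)^{d_i}$. If its expansion were nonzero, the leading exponent would be one of the
$d_j$ by \eqref{ind}. It would also be congruent to $d_i$ modulo $\Z$, and so equal to
$d_i$. Thus the expansion vanishes, and hence so does the solution. This proves
Proposition~\ref{pQ}.

\begin{prop}\label{pmain}
The operators $\Q_i$, together with their expansions, extend holomorphically to
$\Omega_\gamma$. Formula \eqref{main} holds wherever the trace converges by
Proposition~\ref{pconv}. Consequently {\rm(C)} and the first statement of {\rm(B)}
hold.
\end{prop}

We first continue the nested sums. Let $\psi\in\mathcal A_s$ with $s+1\notin\Z_{\ge0}$.
Then there is a unique $\Sigma\psi\in\mathcal A_{s+1}$ with
\[
(\Sigma\psi)(u)-(\Sigma\psi)(u-1)=\psi(u).
\]
Indeed, the difference of $(-u)^{s+1-k}$ has leading term $-(s+1-k)(-u)^{s-k}$.
Subtracting such differences for $k=0,\dots,\rho-1$ reduces $\psi$ to a remainder
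$O(|u|^{\re s-\rho})$. For large $\rho$ this remainder can be summed over the points $u-m$,
$m\ge0$, and the sum is $O(|u|^{\re s+1-\rho})$. Uniqueness holds because a periodic
function in $\mathcal A_{s+1}$ has zero expansion, and so vanishes. The construction
is meromorphic in the parameters. For $\re s<-1$ it gives
$(\Sigma\psi)(u)=\sum_{m\ge0}\psi(u-m)$.

At $\tau=1$ the sum in \eqref{nest} is
$\Sigma(\psi_{n-1}\Sigma(\psi_{n-2}\cdots\Sigma\psi_i))$. The successive values of $s+1$ are
the numbers \eqref{expo}, which avoid $\Z_{\ge0}$ on $\Omega_\gamma$. Hence $\F_i$ extends to
all separated $y\in\Omega_\gamma$ and lies in some $\mathcal A_s$ with
$s\in\Lambda_i-\Lambda_n+\Z$. This set of $y$ is connected, so Baxter's equation and the
commutation relations persist.

Let $\Pi_{\gamma'}C_i$ be the coefficient of $(-u)^{d_i(\gamma')}$ in $\Pi_{\gamma'}\F_i(u)$. The
operators $C_i$ are holomorphic for separated $y\in\Omega_\gamma$, and commute with each
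other, with $\K$ and with $\BB$. If $y$ is also non-resonant, Proposition~\ref{pQ} and
\eqref{fact} give
\begin{equation}\label{TC}
\F_i=\Q_iC_i,\qquad \T(x)=\Q_1(x_1)\cdots\Q_n(x_n)\,C,\qquad C=\K^{1-n}C_1\cdots C_n .
\end{equation}

To find $C$ we use the Bernstein--Gelfand--Gelfand resolution, as in~\cite{DMB}.
Let also $y\in\Theta_\gamma$, and take $x=(c,c-1,\dots,c-n+1)$ with $\re c\ll0$. The
irreducible quotient of $V(x)$ is one-dimensional, and its class in the
Grothendieck group is $\sum\sgn\pi\,[V(\pi x)]$. On it $\R$ is the scalar $G$. By
Proposition~\ref{pR} the trace over each auxiliary weight space is additive in
exact sequences. By Proposition~\ref{pconv} we may sum over the weights. This gives
the Wronskian relation
\begin{equation}\label{W}
\det\big(\Q_i(c-j+1)\big)_{i,j}\;C=\A(c,\dots,c-n+1)=
W(c)\equiv\prod_{k=1}^{n-1}\prod_{s=1}^k\varphi_k(c-s+1).
\end{equation}
Let $c\to-\infty$. Taking successive differences of the columns, we find
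\[
\det\big(\Q_i(c-j+1)\big)\sim(-c)^{\sum\bd_i-n(n-1)/2}\prod_{i<j}(\bd_j-\bd_i),\qquad
W(c)\sim(-c)^{\sum\Lambda_i-n\Lambda_n}.
\]
The two exponents are equal. So $C=\prod_{i<j}(\bd_j-\bd_i)^{-1}$, and by continuation
this holds for all separated $y\in\Omega_\gamma$.

In particular the $C_i$ are invertible for all such $y$, and $\Q_i=\F_iC_i^{-1}$ is
holomorphic there. By Proposition~\ref{pQ} it is also holomorphic for all
non-resonant $y$. Since $N\ge2$, the points that are neither separated nor
non-resonant form an analytic set of codimension two. By Hartogs' theorem, $\Q_i$ and
the coefficients of its expansion extend to $\Omega_\gamma$. The estimates of the
remainders extend by $(*)$. Invariance, commutativity, Baxter's equation and
\eqref{main} extend by continuity. This proves Proposition~\ref{pmain}.

By Proposition~\ref{pnest}, $\F_n(u)$ is a polynomial in $u$. So $\Q_n(u)$ is a monic
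polynomial of degree $\gamma'_{n-1}$ on the image of $\Pi_{\gamma'}$. For the homogeneous
$s\ell(2)$ chain the operators of~\cite{Der} are $\Q_-(u)=\F_2(u-1)$ and
$\Q_+(u)=\F_1(u-1)/\varphi_1(u-1)$.

\section{Back to the trace: poles and divergence}

\begin{prop}\label{ppole}
The continued operator $\T(x)$ on $\HH_\gamma$ has a pole along each hyperplane
$\sigma_{ij}(\gamma)=q$, $q\in\Z_{\ge0}$.
\end{prop}

A generic point $y_0$ of the hyperplane is separated, so $\T$ is meromorphic near $y_0$
by \eqref{fact} and the construction of $\Sigma$. At $y_0$ no difference
$\Lambda_s-\Lambda_t$ with $s<t$, $(s,t)\ne(i,j)$, is an integer. We show that $\T$ is not
regular there.

Suppose first that $q\le\gamma_{i-1}+\gamma_j$. Choose
$\gamma'=\gamma'_{i-1}\alpha_{i-1}+\gamma'_j\alpha_j\le\gamma$ with
$\gamma'_{i-1}+\gamma'_j=\gamma_{i-1}+\gamma_j-q$. The hyperplane is then
$d_i(\gamma')=d_j(\gamma')$. Let a non-resonant $y$ tend to $y_0$, and restrict all
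operators to the nonzero subspace $\operatorname{Im}\Pi_{\gamma'}$. Restriction does not
increase norms, and all the numbers \eqref{den} stay away from zero. So the estimates
in the proof of Proposition~\ref{pQ} are uniform on this subspace. For fixed $x$ with
$\re x_s\ll0$, the restricted operators $\Q_s(x_s)$ therefore have bounded inverses. The
denominator of \eqref{main} tends to zero, so $\T(x)$ is unbounded.

Now let $q'=q-\gamma_{i-1}-\gamma_j\ge1$, so that the hyperplane is $\sigma_{ij}(0)=q'$. By
\eqref{G}, the eigenvalue of $\T(x)$ on the highest vector of $\HH$ is
\[
\prod_{s=1}^{n-1}\Sigma\big(\varphi_{n-1}\Sigma(\varphi_{n-2}\cdots\Sigma\varphi_s)\big)(x_s).
\]
Only one summation can be singular at $y_0$. It occurs in the factor $s=i$ and is
applied to $\psi=\varphi_{j-1}\psi'$. Here $\psi'=\Sigma(\varphi_{j-2}\cdots\Sigma\varphi_i)$, or $\psi'=1$
if $j=i+1$. At $y_0$ we have $\psi\in\mathcal A_{q'-1}$. The construction of $\Sigma$ shows that
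the residue of $\Sigma\psi$ is a constant, equal up to sign to the coefficient of $u^{-1}$ in
$\psi$. The later operations are injective. So it is enough to show that this
coefficient does not vanish identically on the hyperplane.

Replace $y^1_j,y^2_j$ by $y^1_j+t,\,y^2_j-t$. This preserves $\Lambda$ and the function $\psi'$,
whose leading coefficient is nonzero. By Stirling's series, $\varphi_{j-1}$ is multiplied
by $\exp\sum_{p\ge1}c_p(t)(-u)^{-p}$, where the $c_p$ are polynomials, $\deg c_p\le p+1$ and
$c_1=-t^2+O(t)$. Hence the coefficient in question is a polynomial in $t$ of degree
exactly $2q'$. This proves Proposition~\ref{ppole} and completes (B).

\begin{prop}\label{pdiv}
For almost all $(x,y)$ with $y\notin\Theta_\gamma$, the series \eqref{T} does not converge
absolutely on $\HH_\gamma$.
\end{prop}

We first find the generic domain of convergence of the $\F_i$. Each series \eqref{nest}
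is supported on a translate of one cone. So the support of a matrix element of
$\F_i(u;\tau)$ is covered by finitely many disjoint cells of the following kind. The
$\beta_k$ with $k<i$ are fixed. Each difference $\beta_k-\beta_{k+1}$, where $i\le k<n$ and
$\beta_n=0$, is either fixed or runs over all integers above a large constant.

Let $k_1<\dots<k_t$ be the positions of the free differences, and put $b_a=\beta_{k_a}$. On
the cell the coefficient of $\tau^\beta$ equals $P(b_1,\dots,b_t)\,\mu(b)$. Here $P$ is a
polynomial with coefficients rational in $(u,y)$, and $\mu$ is $\prod_k\varphi_k(u-\beta_k)$
divided by a common denominator, which is a product of polynomials in the separate
$\beta_k$. For generic $(u,y)$, Stirling's formula gives
\[
|\mu(b)|\asymp\prod_ab_a^{\re s_a},\qquad s_1+\dots+s_a\in\Lambda_i-\Lambda_{k_a+1}+\Z .
\]
To each monomial $b_1^{\epsilon_1}\cdots b_t^{\epsilon_t}$ whose coefficient in $P$ is not
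identically zero, and to each $a\le t$, attach the function
\[
\omega(y)=\re\sum_{a'\le a}(s_{a'}+\epsilon_{a'}+1).
\]
Taking all $i$, all matrix elements and all cells, we get finitely many non-constant
affine functions of $\re y$. Let $\Theta'$ be the convex open set where all of them are
negative. The proof of Proposition~\ref{pconv} shows that \eqref{T} converges locally
uniformly for $y\in\Theta'$, wherever its terms are defined.

Conversely, suppose that some $\omega(y)>0$, and let $(u,y)$ be generic. Consider the box
$B_{a'}\le b_{a'}\le2B_{a'}$. Here $B_{a'}=4^{t-a'}m$ for $a'\le a$, and $B_{a'}=4^{t-a'}m_0$
for $a'>a$, where $m_0$ is a large constant and $m\ge m_0$. The box lies in the cell. By
rescaling and the equivalence of norms on polynomials of bounded degree, the mean of
$|P|$ over its integer points is at least $\mathrm{const}\cdot\prod B_{a'}^{\epsilon_{a'}}$.
Therefore
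\begin{equation}\label{low}
\sum_{\text{box}}|P\mu|\ge\mathrm{const}\cdot m^{\omega(y)} .
\end{equation}

We claim that $\Theta'=\Theta_\gamma$. The $\F_i$ converge absolutely at generic points of the
open set $\Theta_\gamma$, so \eqref{low} gives $\Theta_\gamma\subset\Theta'$. If the inclusion were
strict, the convex set $\Theta'$ would contain a boundary point of $\Theta_\gamma$. Since $\Theta'$
is open and invariant under imaginary shifts, it would contain a generic point of a
hyperplane $\sigma_{ij}(\gamma)=0$. Then $\T$ would be holomorphic there, contrary to
Proposition~\ref{ppole}.

It remains to pass from the special points $x$ in \eqref{fact} to almost all $x$. Fix a
generic $y$ outside the closure of $\Theta_\gamma$. Let $X\subset\C^n$ be the complement of the
hyperplanes \eqref{hyp}. With $\|\cdot\|$ the sum of the moduli of the matrix elements, put
\[
v_m(x)=\frac1{\log m}\log\Big(1+\sum_{|\beta|\le m}\|\T^\circ_\beta(x)\|\Big),\qquad
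v=\limsup_{m\to\infty}v_m .
\]
The functions $v_m$ are plurisubharmonic on $X$. By \eqref{fact}, \eqref{nest} and $(*)$ we
have $\|\T_\beta^\circ(x)\|\le C(x)(1+|\beta|)^{\kappa'}$, where $C$ is locally bounded on $X$ and
$\kappa'$ does not depend on $x$. So the $v_m$ are locally uniformly bounded, and $v$ is
bounded on $X$.

We use two standard facts~\cite{Kl}. The upper limit of such a sequence agrees almost
everywhere with its upper semicontinuous regularization $v^*\ge v$, which is
plurisubharmonic. A bounded plurisubharmonic function on the complement of a locally
finite union of hyperplanes in $\C^n$ is constant. By \eqref{low}, $v>0$ at a point
$(y^1_1,\dots,u,\dots,y^1_n)\in X$. Hence $v^*$ is a positive constant, and $v(x)>0$ for almost
all $x$. The boundary of $\Theta_\gamma$ has measure zero, so Fubini's theorem gives
Proposition~\ref{pdiv}. This completes (A).

\section{Q-operators for arbitrary spins}

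For finite-dimensional quantum spaces all $\sigma_{ij}(\gamma)$ are positive integers, so
these spins lie on the poles of $\T$. The poles cancel in the antisymmetrized operator,
which by \eqref{main} equals
\begin{equation}\label{A}
\A(x)=\frac{\det\big(\Q_i(x_j)\big)_{i,j}}{\prod_{i<j}(\bd_j-\bd_i)} .
\end{equation}

\begin{prop}\label{pall}
On every $\HH_\gamma$ the function
\begin{equation}\label{entire}
\A(x)\Big/\prod_{i=1}^n\prod_{k=1}^{n-1}\prod_{r=1}^N\Gamma(y^r_k-x_i)
\end{equation}
extends to an entire function of $(x,y)\in\C^n\times\C^{nN}$. For every $y$ and admissible
$x$ the operator $\A(x)$ lies in $\BB$ and solves \eqref{Bax} in each variable. For
$\re c\ll0$ the operators
\[
\mathbf C_j(u)=W(c)^{-1}\A(c,\dots,c-j+2,\;u,\;c-j,\dots,c-n+1),\qquad j=1,\dots,n,
\]
are solutions of \eqref{Bax} with $\mathbf C_j(c-k+1)=\delta_{jk}$ for $k=1,\dots,n$.
\end{prop}

We shall obtain $\mathbf C_j$ as a limit of elements of $\BB$ that have no poles in $y$. Let
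$y$ range over a ball in $\C^{nN}$, and let $d$ bound all $|d_i(\gamma')|$, $\gamma'\le\gamma$, on this
ball. Take $u$ and $c$ in a left half-plane where \eqref{growth} holds, and where $W$ and
the extreme coefficients of \eqref{Bax} are finite and nonzero, for all $y$ in the ball.
For non-resonant $y$, \eqref{W}, \eqref{A} and Cramer's rule give
\begin{equation}\label{Cramer}
\Q_i(u)=\sum_{j=1}^n\mathbf C_j(u)\,\Q_i(c-j+1),\qquad
\A(x)=W(c)\det\big(\mathbf C_j(x_i)\big)_{i,j}.
\end{equation}

Fix an integer $\rho>d+\kappa+n$. Let $\lambda_0,\dots,\lambda_{\rho-1}$ be the Lagrange
polynomials of the nodes $c,c-1,\dots,c-\rho+1$. Given $m$ and $n$ initial values
$F(c),\dots,F(c-n+1)$, perform three steps.
\begin{enumerate}
\item Solve \eqref{Bax} to the left, to get $F(c-m-a)$ for $0\le a<\rho$.
\item Assign the value $\sum_a\lambda_a(u-k)F(c-m-a)$ to the point $u-m-k$, for $0\le k<n$.
\item Solve \eqref{Bax} to the right from these $n$ values, up to the point $u$.
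\end{enumerate}
The result has the form $\sum_j\mathbf C^{(m)}_j(u)F(c-j+1)$. We have divided only by
nonzero scalars. So $\mathbf C_j^{(m)}(u)$ lies in $\BB$ and is holomorphic for all $y$ in the
ball.

Apply these steps to $F=\Q_i$ with $y$ non-resonant. On a disc of radius $m/2$ about $c-m$
we have $\Q_i=O(m^d)$. By Cauchy's estimates, the interpolation error in the second step
is $O(m^{d-\rho})$. By \eqref{growth} and the definition of $Y$, the third step multiplies
it by $O(m^{\kappa+n})$. Therefore
\[
\sum_j\mathbf C^{(m)}_j(u)\,\Q_i(c-j+1)\longrightarrow\Q_i(u)\qquad(m\to\infty).
\]
The matrix $(\Q_i(c-j+1))$ over $\BB$ is invertible by \eqref{W}. So
$\mathbf C^{(m)}_j\to\mathbf C_j$, locally uniformly in $u$ and non-resonant $y$. By $(*)$ the
convergence holds for all $y$ in the ball. The limit is holomorphic. For each $y$ it lies
in $\BB$, because $\BB$ is finite-dimensional. By \eqref{Cramer} the same is true of $\A(x)$
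when all $x_i$ lie in the half-plane.

Substitute $F(u)=\widetilde F(u)\prod_{k<n}\prod_r\Gamma(y^r_k-u)$ in \eqref{Bax}. The factor
$\prod_{k<n}p_k(u+n)$ cancels, and $\widetilde F(u+n)$ becomes a combination of
$\widetilde F(u),\dots,\widetilde F(u+n-1)$ with coefficients in $\BB$, polynomial in $(u,y)$.
This extends \eqref{entire} to all $x$. The ball was arbitrary, so \eqref{entire} is entire.
Baxter's equation, skew-symmetry and the identity $\A(c,\dots,c-n+1)=W(c)$ persist by
continuity. They give the stated properties of the $\mathbf C_j$, and
Proposition~\ref{pall} is proved.

By uniqueness of continuation the operators for different $\gamma$ agree, so $\A(x)$ acts
on the whole of $\HH$ for every $y$. Since it lies in $\BB$ on each $\HH_\gamma$, it is
invariant and commutes with all $\A(x')$ and $\bt_k(v)$. It also preserves every subspace
that is stable under the entries of $\LL(u)$. Hence $\A$ and $\mathbf C_1,\dots,\mathbf C_n$ act
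on every Yangian subquotient of $\HH$, in particular on every tensor product of highest
weight modules. This proves (D).

\section{Conclusions}

The factorization of the general transfer matrix does not require a twist for any $n$.
After continuation in the spins,
\[
\tr_{V(x)}\R_{10}\cdots\R_{N0}=
\frac{\Q_1(x_1)\cdots\Q_n(x_n)}{\prod_{i<j}(\bd_j-\bd_i)},
\]
and each factor is $\gl(n)$-invariant, also for the inhomogeneous chain. The domain of
convergence $\Theta_\gamma$ and the domain of holomorphy $\Omega_\gamma$ are both exact. They do
not depend on the depth for $n=2$, and shrink as it grows for $n\ge3$. At the excluded
spins the determinant \eqref{A} remains finite and still gives a complete set of
invariant solutions of Baxter's equation.

We have not described the exceptional set of measure zero in (A). We also make no claim
that the joint spectrum of the Q-operators is simple.

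\begin{thebibliography}{99}
\small

\bibitem{Der} S.E. Derkachov, \emph{Factorization of the R-matrix and Baxter's
Q-operator}, arXiv:math/0507252.

\bibitem{DMN} S.E. Derkachov and A.N. Manashov, \emph{Factorization of R-matrix and
Baxter Q-operators for generic $sl(N)$ spin chains}, arXiv:0809.2050.

\bibitem{DMB} S.E. Derkachov and A.N. Manashov, \emph{Noncompact $sl(N)$ spin chains:
BGG-resolution, Q-operators and alternating sum representation for finite dimensional
transfer matrices}, arXiv:1008.4734.

\bibitem{DM2} S.E. Derkachov and A.N. Manashov, \emph{Factorization of the transfer
matrices for the quantum $s\ell(2)$ spin chains and Baxter equation},
arXiv:nlin/0512047.

\bibitem{CDKK} D. Chicherin, S. Derkachov, D. Karakhanyan and R. Kirschner,
\emph{Baxter operators for arbitrary spin}, arXiv:1106.4991.

\bibitem{Pr} G.P. Pronko, Commun. Math. Phys. {\bf 212} (2000) 687.

\bibitem{DM3} S.E. Derkachov and A.N. Manashov, \emph{Baxter operators for the quantum
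$sl(3)$ invariant spin chain}, arXiv:nlin/0604018.

\bibitem{BLMS} V.V. Bazhanov, T. \L ukowski, C. Meneghelli and M. Staudacher,
\emph{A shortcut to the Q-operator}, arXiv:1005.3261.

\bibitem{FLMS} R. Frassek, T. \L ukowski, C. Meneghelli and M. Staudacher,
\emph{Baxter operators and Hamiltonians for ``nearly all'' integrable closed $gl(n)$
spin chains}, arXiv:1112.3600.

\bibitem{FKT} R. Frassek, I. Karpov and A. Tsymbaliuk, \emph{Transfer matrices of
rational spin chains via novel BGG-type resolutions}, arXiv:2112.12065.

\bibitem{Ts} Z. Tsuboi, \emph{Baxter Q-operators from a Schwinger-boson construction of
the master T-operator and the mKP hierarchy}, arXiv:2607.17642.

\bibitem{FH} E. Frenkel and D. Hernandez, \emph{Baxter's relations and spectra of
quantum integrable models}, arXiv:1308.3444.

\bibitem{KLV} V. Kazakov, S. Leurent and D. Volin, \emph{T-system on T-hook:
Grassmannian solution and twisted quantum spectral curve}, arXiv:1510.02100.

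\bibitem{MTV2} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Generating operator of XXX
or Gaudin transfer matrices has quasi-exponential kernel}, arXiv:math/0703893.

\bibitem{Hum} J.E. Humphreys, \emph{Representations of semisimple Lie algebras in the
BGG category $\mathcal O$}, AMS, 2008.

\bibitem{Mol} A. Molev, \emph{Yangians and classical Lie algebras}, AMS, 2007.

\bibitem{FFFR} B. Feigin, M. Finkelberg, I. Frenkel and L. Rybnikov,
\emph{Gelfand--Tsetlin algebras and cohomology rings of Laumon spaces},
arXiv:0806.0072.

\bibitem{KRS} P.P. Kulish, N.Yu. Reshetikhin and E.K. Sklyanin, Lett. Math. Phys.
{\bf 5} (1981) 393.

\bibitem{Ch} I.V. Cherednik, \emph{An analogue of the character formula for Hecke
algebras}, Funct. Anal. Appl. {\bf 21} (1987) 172.

\bibitem{BR} V.V. Bazhanov and N.Yu. Reshetikhin, J. Phys. A {\bf 23} (1990) 1477.

\bibitem{KV} V. Kazakov and P. Vieira, \emph{From characters to quantum (super)spin
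chains via fusion}, arXiv:0711.2470.

\bibitem{LM} K. Lu and E. Mukhin, \emph{Jacobi--Trudi identity and Drinfeld functor for
super Yangian}, arXiv:2007.15573, Section~5.

\bibitem{MTV1} E. Mukhin, V. Tarasov and A. Varchenko, \emph{Bethe eigenvectors of
higher transfer matrices}, arXiv:math/0605015, Section~4.

\bibitem{Tal} D. Talalaev, \emph{Quantization of the Gaudin system},
arXiv:hep-th/0404153.

\bibitem{Bir} G.D. Birkhoff, \emph{General theory of linear difference equations},
Trans. Amer. Math. Soc. {\bf 12} (1911) 243.

\bibitem{Nor} N.E. N\"orlund, \emph{Vorlesungen \"uber Differenzenrechnung},
Springer, 1924.

\bibitem{Kl} M. Klimek, \emph{Pluripotential theory}, Oxford University Press, 1991.

\end{thebibliography}

\end{document}
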